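\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\tDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}

\title{The Weiss--Williams theorem for equivariant diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

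\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $M$ a compact smooth $G$-manifold. We show that in the concordance stable range, the difference between equivariant diffeomorphisms and equivariant block diffeomorphisms of $M$ is given by the homotopy orbits of an involution on an equivariant $h$-cobordism spectrum. The result is integral and needs no gap hypothesis. The spectrum splits over the orbit types, but in general its involution does not, and we identify the extension. We deduce a tom Dieck style splitting at the level of diffeomorphisms, away from $2$ and in the stable range, and we show that neither restriction can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Families of $h$-cobordisms matter largely because of what they say about diffeomorphisms. For a compact smooth manifold $M$, surgery theory describes the group $\tDiff(M)$ of block diffeomorphisms, and two further theorems lead from there to $\Diff(M)$. Both concern a spectrum $\HH(M)$ of stable $h$-cobordisms. The stable parametrized $h$-cobordism theorem \cite{WJR} relates it to algebraic $K$-theory, giving $\pi_q\HH(M)\cong\pi_{q+1}\Wh(M)$ for $q\geq 1$, where $\Wh$ is the smooth Whitehead spectrum. The theorem of Weiss and Williams \cite[Theorem A]{WW88} relates it to diffeomorphisms. It provides an action of $C_2$ on $\HH(M)$ and a highly connected map
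\[ \tDiff(M)/\Diff(M)\longrightarrow \Omega^\infty\big(\HH^s(M)_{hC_2}\big), \]
where $\HH^s=\tau_{\geq1}\HH$ is the connected cover.

For a finite group $G$, the equivariant form of the first theorem was recently completed by Goodwillie, Igusa, Malkiewich and Merling \cite{GIMM2}. They split the stable space of equivariant $h$-cobordisms as a product over conjugacy classes of subgroups. In this paper we prove the equivariant form of the second theorem, for all compact Lie groups. We then ask how much of their splitting survives the passage from $h$-cobordisms to diffeomorphisms.

Let $M$ be a compact smooth $G$-manifold. Let $\Diff_G(M)$ and $\tDiff_G(M)$ be the groups of equivariant diffeomorphisms and block diffeomorphisms that are the identity near $\partial M$. The second is the group accessible to isovariant surgery \cite{BQ}. Put
\[ X_G(M)=\tDiff_G(M)/\Diff_G(M). \]
Write $M_{(H)}$ for the set of interior points with isotropy group conjugate to $H$, and $B_H=M_{(H)}/G$ for its orbit manifold.

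Let $\phi(d)\geq -1$ be the largest $k$ such that the stabilization of concordance spaces $C(P)\to C(P\times I)$ is $k$-connected for all compact $P$ of dimension at least $d$. By \cite{Ig}, $\phi(d)\geq k$ when $d\geq\max(2k+7,3k+4)$. We set $\phi_G(M)=\phi(d)$, where $d$ is the least dimension of a component of any $B_H$.

\begin{thm}[Theorem \ref{ww}]\label{mainthm}
There are a spectrum with $C_2$-action $\HH_G(M)$ and a natural map
\[ \Phi^s\colon \tDiff_G(M)/\Diff_G(M)\longrightarrow\Omega^\infty\big(\HH^s_G(M)_{hC_2}\big) \]
that is $(\phi_G(M)+1)$-connected.
\end{thm}

Nothing is assumed about the codimensions of the fixed sets. There is also a version relative to a closed submanifold that is a union of orbit types. Its range involves only the remaining orbit types, so it applies to actions with low-dimensional fixed sets.

The spectrum $\HH_G(M)$ is assembled from the nonequivariant spectra $\HH(B_H)$, one orbit type at a time. Let $\sigma$ be the sign representation of $C_2$ and $a\colon S^0\to S^\sigma$ the inclusion.

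\begin{thm}[Proposition \ref{shift} and Theorem \ref{extension}]\label{structurethm}
Let $F=M_{(H)}$ for a maximal isotropy group $H$, with normal sphere bundle $S\nu$. There is a cofiber sequence of spectra with $C_2$-action
\[ \HH_G(M\setminus F)\longrightarrow\HH_G(M)\longrightarrow\HH(B_H) \]
whose connecting map is the composite
\[ \HH(B_H)\xrightarrow{\ t\ }\HH_G(S\nu)\xrightarrow{\ a\ }S^\sigma\wedge\HH_G(S\nu)\simeq\Sigma\HH_G(S\nu\times\R)\longrightarrow\Sigma\HH_G(M\setminus F), \]
where $t$ is a geometric transfer. After forgetting the involution,
\[ \HH_G(M)\simeq\prod_{(H)}\HH(B_H). \]
\end{thm}

It follows that for $p+q\leq\phi_G(M)$ the group $\pi_{p+q}X_G(M)$ is computed by a spectral sequence with
\[ E^2_{p,q}=H_p\Big(C_2;\ \bigoplus_{(H)}\pi_{q+1}\Wh(B_H)\Big),\qquad q\geq1. \]
For finite $G$, and in a range that grows with the gaps between fixed sets, these coefficients are the homotopy groups of the equivariant Whitehead spectrum of \cite{GIMM2}; see Corollary \ref{atheory}.

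The map $a$ is null once the involution is forgotten, which accounts for the splitting of $h$-cobordisms. It is not null equivariantly, but it becomes so when $2$ is inverted.

\begin{thm}[Theorem \ref{odd}]\label{splitthm}
For $1\leq j\leq\phi_G(M)$,
\[ \pi_jX_G(M)\half\cong\bigoplus_{(H)}\pi_j\big(\tDiff(B_H)/\Diff(B_H)\big)\half. \]
If $M=N\times D^1$, for instance if $M$ is the disc in a representation with a trivial summand, then for $1\leq j<\phi_G(M)$,
\[ \pi_j\Diff_G(M)\half\cong\pi_j\tDiff_G(M)\half\ \oplus\ \bigoplus_{(H)}\big(\pi_{j+2}\Wh(B_H)\half\big)_{C_2}. \]
\end{thm}

\begin{thm}[Propositions \ref{failtwo} and \ref{failhigh}]\label{sharpthm}
The first splitting in Theorem \ref{splitthm} fails in general at the prime $2$, already on $\pi_2$. It also fails rationally beyond the stable range, in the following sense. If $W\neq0$ is a representation with $W^G=0$ and $n\geq6$, then restriction to the fixed set,
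\[ X_G(D^n\times D(W))\longrightarrow\tDiff(D^n)/\Diff(D^n), \]
fails to be surjective on rational homotopy groups in infinitely many degrees.
\end{thm}

The proof of Theorem \ref{mainthm} treats block diffeomorphisms themselves as equivariant diffeomorphisms. The simplex $\Delta^k$ is the quotient of $S^k$ by the coordinate reflections, so a block diffeomorphism of $M\times\Delta^k$ is a diffeomorphism of $M\times S^k$ that commutes with a larger group. Faces become fixed sets, and one restriction lemma handles both. This also gives a canonical lift to the connected cover $\HH^s$, which commutes with every restriction map. We do not use \cite[Theorem A]{WW88}. Its statement is recovered as the case $G=1$.

Several ingredients come from earlier work. The use of bounded diffeomorphisms is due to Weiss and Williams, following Anderson and Hsiang \cite{AH}, and we quote their comparison of bounded diffeomorphisms with concordances (Theorem \ref{wwinput}). We phrase it in orthogonal calculus \cite{We}, as Mu\~noz-Ech\'aniz does in his Weiss--Williams theorem for embeddings \cite{ME}. Mirror structures and polar stabilization are taken from \cite{GIMM1}, and $M\times S^k$ is the hyperdouble of \cite{GIMM2} formed along the faces of $\Delta^k$. Lemma \ref{concsplit} is a bounded version, for concordances, of the unstable splitting in \cite{GIMM2}. The final induction uses the fiber sequences behind Hatcher's spectral sequence \cite{Ha}. For $G=1$, the second part of Theorem \ref{splitthm} goes back to Burghelea and Lashof \cite{BL82}.

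\begin{rem}
Our involution is the geometric one, as in \cite{WW88}. We do not identify it with a duality involution on equivariant $A$-theory. We also work only in the smooth category, since the arguments use linear tubular neighborhoods.
\end{rem}

\subsection{Overview}
Section \ref{sec:prelim} sets up bounded equivariant diffeomorphisms, proves the restriction lemma, and defines $\HH_G(M)$. Section \ref{sec:conc} treats concordances. Section \ref{sec:block} describes block diffeomorphisms by reflections and establishes a fiber sequence for $X_G$. Theorem \ref{mainthm} is proved in Section \ref{sec:ww}, and the remaining theorems in Section \ref{sec:split}.

\section{Preliminaries on bounded equivariant diffeomorphisms}\label{sec:prelim}

\subsection{Tame $G$-manifolds and bounded diffeomorphisms}

From now on we replace each compact manifold by its interior and work with compact supports. Thus manifolds have no boundary, and their components may have different dimensions.

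A $G$-manifold $M$ is \emph{tame} if it has finitely many orbit types and each $B_H=M_{(H)}/G$ is the interior of a compact manifold. The interior of a compact $G$-manifold is tame, by iterated blowup \cite{AM,GIMM2}. If $M$ is tame, so are $M\times\R$ and every submanifold that is a union of orbit types.

A \emph{closed union} in $M$ is a closed submanifold that is a union of orbit types. If $H$ is a maximal isotropy group, then $M_{(H)}$ is a closed union. This lets us argue by induction on the number of orbit types.

\begin{defn}
Let $V$ be a finite-dimensional inner product space with trivial action. The simplicial group $D_M(V)$ has as $p$-simplices the smooth $\Delta^p$-families of equivariant diffeomorphisms of $M\times V$ that are the identity outside $K\times V$ for some compact $K\subset M$, and that change the $V$-coordinate by a uniformly bounded amount.
\end{defn}

So $D_M(0)=\Diff_G(M)$. Taking products with identity maps makes $D_M$ a functor on the category $\mathcal J$ of inner product spaces and linear isometric embeddings, enriched by smooth singular simplices. For a closed union $F$, extension by the identity and restriction give homomorphisms
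\[ D_{M\setminus F}\longrightarrow D_M\longrightarrow D_F \]
with trivial composite.

By a \emph{fiber sequence} we mean that the first term is the homotopy fiber over the base point. No surjectivity on $\pi_0$ is implied. We use two standard facts about simplicial groups. A homomorphism whose image contains the identity component is a Kan fibration, and it is surjective if it is also onto on $\pi_0$. If a fiber sequence of groups has a section, then multiplication identifies the middle term, up to weak equivalence of spaces, with the product of the other two.

\subsection{Mirror coordinates and rotation}

Let $\R^-$ be the line with its reflection, and give $S^k\subset\R^{k+1}$ the reflections in its coordinates $x_0,\dots,x_k$. We call the coordinates of such factors \emph{mirror coordinates}. When we multiply $M$ by $\R^-$ or $S^k$, we enlarge $G$ by these reflections without changing the notation. We then admit only diffeomorphisms and bundle maps that preserve the sign of each mirror coordinate.

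The sign condition selects a union of components in each group below, and all our constructions respect it. The results stated for tame $G$-manifolds therefore apply to these products too. The reflections are distinct from the group $C_2$ that will act on spectra.

A smooth function that is even in $x$ is a smooth function of $x^2$ \cite{Wh}. A diffeomorphism with a mirror coordinate $x$ therefore has the form
\begin{equation}\label{even}
(m,x)\longmapsto\big(m'(m,x^2),\ u(m,x^2)\,x\big),\qquad u>0,
\end{equation}
where $m$ stands for all the other variables. We may replace $x$ by a vector and $x^2$ by its squared length. We call this \emph{rotation}. It respects composition, so it takes diffeomorphisms to diffeomorphisms.

\subsection{Restriction to a closed union}

Let $E\to F$ be an equivariant principal bundle with compact structure group, or an equivariant Euclidean vector bundle. Let $A_E(V)$ be the simplicial group of equivariant bundle automorphisms of $E\times V\to F\times V$ that cover elements of $D_F(V)$ and are the identity outside $K\times V$ for some compact $K\subset F$.

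There are two cases of interest. One is the normal bundle of a closed union. The other occurs when $F$ has a single orbit type $(H)$. Then $F^H\to F/G$ is a principal bundle for the Weyl group, and its group $A_E$ is $D_F$.

\begin{lem}\label{gauge}
The map $A_E(V)\to D_F(V)$ is a Kan fibration. Its kernel $\mathcal G(V)$ satisfies $\mathcal G(0)\simeq\mathcal G(V)$.
\end{lem}

\begin{proof}
Parallel transport for an invariant connection lifts isotopies, so the image contains the identity component. The kernel consists of gauge transformations over $F\times V$. Scaling $V$ to the origin deforms it into $\mathcal G(0)$.
\end{proof}

Now let $F\subset M$ be a closed union. Choose an invariant tubular neighborhood $\nu\subset M$ with an inner product, small enough that its closed disc bundles are closed in $M$. Let $D^\nu_M(V)\subset D_M(V)$ consist of the families that agree with a family in $A_\nu(V)$ on some neighborhood of $F\times V$. The neighborhood need not have uniform width along $V$.

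\begin{lem}\label{restrict}
\begin{enumerate}
\item The inclusion $D^\nu_M(V)\to D_M(V)$ is a weak equivalence.
\item The map $D^\nu_M(V)\to A_\nu(V)$ is a Kan fibration.
\item The inclusion of $D_{M\setminus F}(V)$ into its kernel is a weak equivalence.
\end{enumerate}
\end{lem}

Isotopy extension does not preserve boundedness in general, so we give explicit constructions.

\begin{proof}
(1) Let $f_s$, $s\in\Delta^p$, be a family in $D_M(V)$. We deform it into $D^\nu_M(V)$ in such a way that faces already in that subgroup stay there.

Near $F\times V$, conjugating $f_s$ by scalar multiplication in $\nu$ deforms its germ to its normal derivative. Polar decomposition continues the deformation to an element of $A_\nu(V)$. Write the resulting isotopy of germs as $f_s\circ g_{s,r}$, $r\in[0,1]$, with $g_{s,0}=\id$. Then $g_{s,r}$ is generated by an invariant time-dependent vector field, defined near $F\times V$ and zero on $F\times V$. The field vanishes near $F\times V$ for those $s$ at which $f_s$ is already an orthogonal bundle map there. It also vanishes on the unit disc bundle over the complement of a compact subset of $F$.

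Give $M\times V$ a complete invariant product metric. Multiply the field by an invariant cutoff function that is $1$ near $F\times V$ and is supported so close to $F\times V$ that the result has length at most $1$. Its flow is complete, moves points a distance at most $1$, has compact support in the $M$-direction, and agrees with $g_{s,r}$ near $F\times V$. Composing $f_s$ with this flow gives the deformation.

(2) Let $\alpha_s$ be a simplex in the identity component of $A_\nu(V)$. Choose a smooth homotopy $\alpha_{s,r}$ equal to $\alpha_s$ for $r$ near $0$ and to the identity for $r\geq\frac12$. The formula
\[ (w,v)\longmapsto\alpha_{s,|w|}(w,v),\qquad w\in\nu, \]
extended by the identity, defines a preimage of $\alpha_s$.

(3) A family in the kernel is the identity on $\{|w|\leq\epsilon(v)\}$ for some smooth $\epsilon\colon V\to(0,1)$. It lies in $D_{M\setminus F}(V)$ exactly when $\epsilon$ can be taken constant. Let $\psi\geq0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $h_r$ be the flow of the radial field $-\log\epsilon(v)\cdot\psi(|w|)\cdot w$.

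This flow preserves $v$ and never decreases $|w|$. Conjugation by $h_r$ therefore preserves boundedness, compactness of supports, the kernel, and the subgroup $D_{M\setminus F}(V)$. At $r=1$ the conjugated family is the identity on $\{|w|\leq1\}$.
\end{proof}

\subsection{The first derivative}

Let $E$ be a functor from $\mathcal J$ to pointed spaces. Put
\[ E(\infty)=\hocolim_nE(\R^n),\qquad E^{(1)}(V)=\hofib\big(E(V)\to E(V\oplus\R)\big). \]
The spaces $E^{(1)}(\R^n)$ form a spectrum $\Theta E$, which carries an action of $C_2=O(1)$. Weiss \cite{We} constructs natural maps $E\to T_1E\to T_0E\simeq E(\infty)$, where $T_0$ and $T_1$ commute with finite homotopy limits and with the shift $V\mapsto V\oplus\R$. The first map is an equivalence on $\Theta$, and
\[ \hofib\big(T_1E(V)\to T_0E(V)\big)\simeq\Omega^\infty\big((S^{V\otimes\sigma}\wedge\Theta E)_{hC_2}\big). \]
We use the following consequences.
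\begin{enumerate}
\item[(O1)] There is a natural map $\Phi\colon\hofib(E(0)\to E(\infty))\to\Omega^\infty((\Theta E)_{hC_2})$, compatible with loops and finite products.
\item[(O2)] The functor $\Theta$ preserves fiber sequences and vanishes on homotopy constant functors.
\item[(O3)] The map $E\to E(-\oplus\R)$ induces $a\colon\Theta E\to S^\sigma\wedge\Theta E$. Hence $\Theta(E^{(1)})\simeq C_{2+}\wedge\Theta E$. Moreover $E^{(1)}(\infty)\simeq *$, and the map $\Phi$ for $E^{(1)}$ is the canonical map $E^{(1)}(0)\to\Omega^\infty\Theta E$.
\end{enumerate}

\begin{defn}
Set $\HH_G(M)=\Theta(BD_M)\simeq\Sigma\Theta(D_M)$ and $\HH^s_G(M)=\tau_{\geq1}\HH_G(M)$.
\end{defn}

For $G=1$ this is the spectrum with involution $\HH(M)$ of \cite{WW88}; see \cite{ME}. Lemmas \ref{gauge} and \ref{restrict} together with (O2) give the following.

\begin{cor}\label{hexact}
For a closed union $F\subset M$ there is a fiber sequence of spectra with $C_2$-action
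\begin{equation}\label{hseq}
\HH_G(M\setminus F)\longrightarrow\HH_G(M)\longrightarrow\HH_G(F).
\end{equation}
Also $\Theta(BA_\nu)\simeq\HH_G(F)$. If $F$ has one orbit type, then $\HH_G(F)\simeq\HH(F/G)$.
\end{cor}

\section{Equivariant concordances and their stabilization}\label{sec:conc}

In this section we study the group of bounded concordances, in the mirror form
\[ C_M=D_{M\times\R^-}. \]
The wall $M\times0$ is a closed union whose group $A_\nu$ is $D_M$. By Lemma \ref{restrict}, $C_M$ is equivalent to the subgroup $C^c_M$ of elements of the form $g\times\id$ near the wall. Restricting to the half $x\geq0$ identifies $C_M^c(0)$ with the usual concordance group.

\subsection{Splitting concordances}

\begin{lem}\label{concsplit}
For a closed union $F\subset M$, the sequence $C_{M\setminus F}\to C_M\to C_F$ is a fiber sequence with a homotopy section that is natural in $V$. If $F$ has one orbit type, then $C_F\to C_{F/G}$ is a weak equivalence. Hence for tame $M$,
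\[ C_M\simeq\prod_{(H)}C_{B_H} \]
as functors from $\mathcal J$ to pointed spaces.
\end{lem}

\begin{proof}
For any bundle $E\to F$ as in Lemma \ref{gauge}, we claim that $A_{E\times\R^-}\to C_F$ is a weak equivalence. Write an element of $C_F(V)$ as $(b,x,v)\mapsto(b',ux,v')$. Define $\alpha(b,x,v)\colon E_b\to E_{b'}$ by parallel transport along $r\mapsto b'(b,r,v)$, as $r$ decreases from $+\infty$ to $x$. Since $b'$ is even in $r$, the part of this path between $x$ and $-x$ retraces itself. So $\alpha$ is even in $x$ and compactly supported, and the map is surjective.

Its kernel consists of gauge transformations that depend smoothly on $t=x^2\geq0$ and are trivial for large $t$. The substitutions $t\mapsto t+r$, $r\geq0$, contract every compact family in the kernel. This proves the claim, and with it the statement about one orbit type.

Now take $E=\nu$. The claim and Lemma \ref{restrict} give the fiber sequence. An element of $A_{\nu\times\R^-}(V)$ has the form $(w,x,v)\mapsto(\alpha w,ux,v')$ for $w\in\nu_b$. Rotate it to
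\[ (w,x,v)\longmapsto(u\,\alpha w,\ ux,\ v'), \]
where now $\alpha$, $u$ and $v'$ are evaluated at $(b,\sqrt{|w|^2+x^2},v)$. This is smooth by \eqref{even}, bounded, and compactly supported in $\nu\times\R^-$. We obtain a homomorphism $A_{\nu\times\R^-}\to C_M$, natural in $V$, whose composite to $C_F$ is the weak equivalence above. The last statement follows by induction on orbit types.
\end{proof}

\subsection{The shift map}

Let $c\in C^c_M(V)$ equal $g\times\id$ near the wall. Let $\bar c\in D_M(V\oplus\R)$ be $c$ on $x\geq0$ and $g\times\id$ on $x\leq0$. Conjugating $\bar c$ by translations in $x$ gives a path parametrized by $[-\infty,\infty]$ from the identity to $g\times\id$. The path is uniformly bounded. It is smooth because on each compact set it is constant near its ends. This defines a homomorphism, the \emph{shift map}
\[ C^c_M(V)\longrightarrow D^{(1)}_M(V), \]
which is natural in $V$. It commutes with extension by the identity, with restriction to closed unions, and with passage to $F/G$ when $F$ has one orbit type.

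The following nonequivariant result is our input from \cite{WW88}.

\begin{thm}[{\cite[\S1, especially 1.8, 1.10 and 1.12]{WW88}}]\label{wwinput}
Let $G=1$ and let $P$ be the interior of a compact manifold. The shift map is a weak equivalence for every $V$. The composite $C^c_P(0)\to D_P^{(1)}(0)\to\Omega^{\infty+1}\HH(P)$ is equivalent to the stabilization map $C(P)\to\hocolim_nC(P\times I^n)$.
\end{thm}

\begin{prop}\label{shift}
Let $M$ be a tame $G$-manifold.
\begin{enumerate}
\item The shift map is a weak equivalence, and $C_M(\infty)\simeq*$.
\item For the wall in $M\times\R^-$, the sequence \eqref{hseq} is
\[ S^{\sigma-1}\wedge\HH_G(M)\longrightarrow C_{2+}\wedge\HH_G(M)\longrightarrow\HH_G(M), \]
with connecting map $a$. In particular $\Sigma\HH_G(M\times\R)\simeq S^\sigma\wedge\HH_G(M)$.
\item After forgetting the involution, \eqref{hseq} splits and $\HH_G(M)\simeq\prod_{(H)}\HH(B_H)$. Consequently \eqref{hseq} remains a fiber sequence with $\HH^s$ in place of $\HH$.
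\item The map $\Phi\colon BC_M(0)\to\Omega^\infty\HH_G(M)$ for the functor $BC_M$ is $(\phi_G(M)+1)$-connected as a map to the base point component.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{gauge}, the homomorphism $A_E^{(1)}\to D_F^{(1)}$ has contractible homotopy fiber, so it is an equivalence onto a union of components. If $F$ has one orbit type, the composite
\[ C^c_F\to D^{(1)}_F\to D^{(1)}_{F/G} \]
is a weak equivalence by Lemma \ref{concsplit} and Theorem \ref{wwinput}. Both maps are then weak equivalences.

In general let $F=M_{(H)}$ with $H$ maximal. By Lemmas \ref{restrict} and \ref{concsplit} we have a map of fiber sequences of groups
\[ \xymatrix@R=1.5em{
C^c_{M\setminus F}\ar[r]\ar[d]&C^c_M\ar[r]\ar[d]&C^c_F\ar[d]\\
D^{(1)}_{M\setminus F}\ar[r]&D^{(1)}_M\ar[r]&D^{(1)}_F.
} \]
The outer maps are weak equivalences by induction, and $C^c_M\to C^c_F$ is onto on $\pi_0$. The five lemma then applies in all degrees, including $0$. The contractibility of $C_M(\infty)$ follows from (O3).

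(2) The shift map identifies restriction to the wall with $D_M^{(1)}\to D_M$. The group of the complement of the wall is $D_{M\times(0,\infty)}\cong D_{M\times\R}$. Now apply (O3).

(3) By (2), the underlying spectrum of $\HH_G(M)$ is naturally $\Sigma(\Theta C_M)_{hC_2}$. Apply Lemma \ref{concsplit}.

(4) After looping, this is the map $\Phi$ for the functor $C_M$. By Lemma \ref{concsplit} it is the product of the maps $\Phi$ for the $C_{B_H}$. These are $\phi_G(M)$-connected by (O3) and Theorem \ref{wwinput}.
\end{proof}

\section{Block diffeomorphisms and reflections}\label{sec:block}

In this section $M$ is tame. We describe block diffeomorphisms by means of the manifolds $M\times S^k$, and prove the analogue of Corollary \ref{hexact} for $X_G$.

\subsection{The simplicial structure}

In the barycentric coordinates $t_i=x_i^2$, formula \eqref{even} identifies $D_{M\times S^k}(0)$ with the group of compactly supported equivariant diffeomorphisms of $M\times\Delta^k$ that preserve all faces.

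An element of $D_{M\times S^k}(V)$ has the form $(m,x,v)\mapsto(m',(u_ix_i)_i,v')$, where $m'$, $u_i$ and $v'$ are smooth functions of $(m,t,v)$. For any map of sets $\theta\colon[l]\to[k]$, rotation defines
\[ (\theta^*f)(m,y,v)=\big(m',(u_{\theta(j)}y_j)_j,v'\big),\qquad\text{evaluated at }t_i=\sum_{\theta(j)=i}y_j^2. \]
These homomorphisms are functorial in $\theta$. They make $D_{M\times S^\bullet}(V)$ a simplicial object whose face maps are restriction to faces. The group $\tDiff_G(M)$ is the realization, or diagonal, of $D_{M\times S^\bullet}(0)$. The quotient $X_G(M)$ has one vertex, so it is connected.

\begin{lem}\label{decomp}
There is a weak equivalence of functors to pointed spaces
\[ D_M\times\prod_{\emptyset\neq\tau\subset\{1,\dots,k\}}C_{M\times\R^{|\tau|-1}}\longrightarrow D_{M\times S^k}. \]
On the first factor it is the degeneracy, and the other factors map into the kernel of restriction to the vertex $0$. It commutes with restriction to closed unions, and with passage to $M/G$ when $M$ has one orbit type.
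\end{lem}

\begin{proof}
List the sets $\tau$ as $\tau_1,\tau_2,\dots$ in order of nondecreasing size. Let $\beta_j$ be the closed face of $\Delta^k$ spanned by $\tau_j\cup\{0\}$. Let $\Lambda_0$ be the vertex $0$ and $\Lambda_j=\Lambda_{j-1}\cup\beta_j$. Then $\beta_j\cap\Lambda_{j-1}$ is the horn of $\beta_j$ at $0$. Let $U_j\subset M\times S^k$ be the open set lying over $\Delta^k\setminus\Lambda_j$. The last $U_j$ is empty.

The set $F_j=U_{j-1}\setminus U_j$ is a closed union in $U_{j-1}$. It lies over the complement of the horn in $\beta_j$, which is a half-space of dimension $|\tau_j|$. So $D_{F_j}\cong C_{M\times\R^{|\tau_j|-1}}$. Its normal bundle is a sum of lines belonging to distinct reflections, so $A_\nu=D_{F_j}$. Lemma \ref{restrict} gives a fiber sequence
\[ D_{U_j}\longrightarrow D_{U_{j-1}}\longrightarrow D_{F_j}. \]

Let $\theta\colon[k]\to\tau_j\cup\{0\}$ be the retraction that sends all other vertices to $0$. No face in $\Lambda_{j-1}$ contains $\tau_j$, so $\theta$ carries $\Lambda_{j-1}$ into the horn. Hence $\theta^*$ is a section of this sequence. In the same way the degeneracy is a section of the fiber sequence $D_{U_0}\to D_{M\times S^k}\to D_M$. Multiplying the sections together proves the lemma.
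\end{proof}

\begin{lem}\label{blockconc}
The group $\tDiff_G(M\times\R^-)$ is contractible. Hence $X_G(M\times\R^-)\simeq BC_M(0)$.
\end{lem}

\begin{proof}
Put $L_k=D_{M\times\R^-\times S^k}(0)$. Identify $S^{k+1}\setminus\{\pm e_{k+1}\}$ with $S^k\times\R^-$ by radial projection. Given $f\in L_k$, rotate its $\R^-$-coordinate into the plane $\R^-\times\R^-$. The result has compact support in $M\times\R^-\times S^k\times\R^-$, so it extends by the identity to an element $hf\in L_{k+1}$.

We have $d_{k+1}hf=f$. For $i\leq k$ we have $d_ihf=hd_if$ if $k\geq1$, and $d_0hf=1$ if $k=0$. So in each degree of the parameter, every cycle in the Moore complex of $L_\bullet$ is a boundary. The realization is therefore contractible.
\end{proof}

\subsection{The fiber sequence}

\begin{prop}\label{xexact}
For a closed union $F\subset M$,
\[ X_G(M\setminus F)\longrightarrow X_G(M)\longrightarrow X_G(F) \]
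is a fiber sequence. If $F$ has one orbit type, then $X_G(F)\simeq X_1(F/G)$. For the wall in $M\times\R^-$, the sequence
\[ \tDiff_G(M\times\R)\longrightarrow\tDiff_G(M\times\R^-)\longrightarrow\tDiff_G(M) \]
is also a fiber sequence.
\end{prop}

\begin{proof}
For a simplicial object $L_\bullet$ in simplicial groups, let $\widetilde L$ be the diagonal and put $X(L)=\widetilde L/L_0$. This is the diagonal of $L_\bullet/L_0$. The quotient $L_k/L_0$ is isomorphic to the kernel $\bar L_k$ of restriction to the vertex $0$, and as a simplicial set $\bar L_k$ is a natural retract of $L_k$.

Take
\[ L_k=D^{\nu\times S^k}_{M\times S^k}(0),\qquad A_k=A_{\nu\times S^k}(0),\qquad Q_k=D_{F\times S^k}(0), \]
and let $K_k$ be the kernel of $L_k\to A_k$. By Lemma \ref{restrict}, $X(L)\simeq X_G(M)$ and $X(K)\simeq X_G(M\setminus F)$.

The maps $\bar L_k\to\bar A_k\to\bar Q_k$ are retracts of Kan fibrations, so they are Kan fibrations. Their composite is onto on $\pi_0$ by Lemmas \ref{decomp} and \ref{concsplit}. The kernel of the second map consists of gauge transformations that depend smoothly on $t\in\Delta^k$ and are trivial at the vertex $0$. It is contractible, by contracting $\Delta^k$ to that vertex. Therefore $\bar A_k\to\bar Q_k$ is a weak equivalence and $\bar L_k\to\bar A_k$ is surjective. In particular $X(A)\simeq X_G(F)$. The same reasoning for the bundle $F^H\to F/G$ proves the statement about one orbit type.

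The map $X(L)\to X(A)$ is now a surjection of homogeneous spaces of the simplicial group $\widetilde L$, so it is a Kan fibration. Suppose $f\in L_k$ maps into $A_0\subset A_k$, and let $f_0\in L_0$ be its restriction to the vertex $0$. Then $ff_0^{-1}\in K_k$. The fiber is therefore $X(K)$, which proves the first statement.

Finally, the image of $\widetilde L\to\widetilde A$ contains every $\bar A_k$ and the identity component of $A_0$. So it contains each simplex whose initial vertex is the identity, and hence the whole identity component. Thus $\widetilde L\to\widetilde A$ is a Kan fibration with kernel $\widetilde K$. In the case of the wall we have $A_\bullet=Q_\bullet$, which gives the last statement.
\end{proof}

\section{The equivariant Weiss--Williams theorem}\label{sec:ww}

We first construct $\Phi^s$, and then estimate its connectivity. Diagrams in this section are taken in the $\infty$-category of pointed spaces. We abbreviate
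\[ Y_G(M)=\Omega^\infty\big(\HH^s_G(M)_{hC_2}\big), \]
which is a connected space.

\subsection{Construction of the map}

The space $B\tDiff_G(M)$ is the realization of $BD_{M\times S^\bullet}(0)$. Define a simplicial space by
\[ X_k=\hofib\big(BD_{M\times S^k}(0)\to B\tDiff_G(M)\big). \]
Then $X_0\simeq X_G(M)$. Homotopy colimits over a fixed base commute with taking homotopy fibers, so $|X_\bullet|$ is contractible. Each $X_k$ is connected, because the map defining it is onto on $\pi_1$, as it already is for $k=0$.

By Lemma \ref{decomp} and Proposition \ref{shift}(1), all structure maps of $BD_{M\times S^\bullet}(\infty)$ are equivalences. So each of its terms is equivalent to its realization, which receives a map from $B\tDiff_G(M)$. We obtain maps of simplicial spaces
\[ X_k\longrightarrow\hofib\big(BD_{M\times S^k}(0)\to BD_{M\times S^k}(\infty)\big)\xrightarrow{\ \Phi\ }\Omega^\infty\big(\HH_G(M\times S^k)_{hC_2}\big). \]
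Let $Z_k$ be the base point component of $\Omega^\infty\big((\tau_{\leq0}\HH_G(M\times S^k))_{hC_2}\big)$. Since $X_k$ is connected, we get a map $X_\bullet\to Z_\bullet$.

\begin{lem}\label{constant}
The map $Z_0\to|Z_\bullet|$ is a weak equivalence.
\end{lem}

\begin{proof}
By Lemma \ref{decomp} and Proposition \ref{shift}(2), there is an equivalence of spectra with $C_2$-action
\[ \HH_G(M\times S^k)\simeq\HH_G(M)\vee(C_{2+}\wedge T) \]
for some spectrum $T$, with the first summand included by the degeneracy. Truncation commutes with induction, so the second summand contributes the factor $\Omega^\infty\tau_{\leq0}T$. This space is discrete. Hence the degeneracy $Z_0\to Z_k$ is an equivalence for each $k$, and $Z_\bullet$ is homotopy constant.
\end{proof}

The composite $X_0\to Z_0\simeq|Z_\bullet|$ factors through the contractible space $|X_\bullet|$, so it has a preferred nullhomotopy. By the fiber sequence
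\[ Y_G(M)\longrightarrow\Omega^\infty\big(\HH_G(M)_{hC_2}\big)\longrightarrow\Omega^\infty\big((\tau_{\leq0}\HH_G(M))_{hC_2}\big), \]
this nullhomotopy determines a lift
\[ \Phi^s\colon X_G(M)\longrightarrow Y_G(M). \]

The construction involves no choices and depends only on the functor $([k],V)\mapsto D_{M\times S^k}(V)$. It is therefore natural for all homomorphisms between such functors. These include the maps induced by equivariant open embeddings, by restriction to closed unions or fixed sets, and by restriction to closed subgroups of $G$.

\subsection{Connectivity}

\begin{thm}\label{ww}
For every tame $G$-manifold $M$, the map $\Phi^s\colon X_G(M)\to Y_G(M)$ is $(\phi_G(M)+1)$-connected. For a closed union $F\subset M$, the square
\[ \xymatrix@R=1.5em{
X_G(M)\ar[r]\ar[d]&Y_G(M)\ar[d]\\
X_G(F)\ar[r]&Y_G(F)
} \]
is $(\phi_G(M\setminus F)+1)$-cartesian.
\end{thm}

\begin{proof}
Put $\phi=\phi_G(M)$, and let $P=M\times\R^r$ for any $r\geq0$, so that $\phi_G(P)\geq\phi$. Propositions \ref{xexact} and \ref{shift}(3), applied to the wall in $P\times\R^-$, give a map of fiber sequences of connected spaces
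\begin{equation}\label{ladder}
\vcenter{\xymatrix@R=1.5em{
X_G(P\times\R)\ar[r]\ar[d]&X_G(P\times\R^-)\ar[r]\ar[d]&X_G(P)\ar[d]\\
Y_G(P\times\R)\ar[r]&Y_G(P\times\R^-)\ar[r]&Y_G(P).
}}
\end{equation}

Consider the middle vertical map. Its source is $BC_P(0)$ by Lemma \ref{blockconc}. Its target is the base point component of $\Omega^\infty\HH_G(P)$ by Proposition \ref{shift}(2). By construction it lifts $\Phi$, so it is $(\phi+1)$-connected by Proposition \ref{shift}(4).

The long exact sequences now show that if the left vertical map is $j$-connected, then the right one is $\min(j+1,\phi+1)$-connected. All these maps are $0$-connected. By induction on $j$, for all $r$ at once, they are $(\phi+1)$-connected. The case $r=0$ is the first assertion.

For the second assertion, the two lower spaces in the square are connected, and the map on vertical homotopy fibers is $\Phi^s$ for $M\setminus F$.
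\end{proof}

We can now compare with the Whitehead spectrum $\Wh_G(M)$, the cofiber of $\Sigma_G^\infty M_+\to\mathbf A_G(M)$.

\begin{cor}\label{atheory}
Let $G$ be finite and $M$ the interior of a compact $G$-manifold. Suppose there is $g\geq3$ such that, for all subgroups $H\subsetneq K$, each component of $M^K$ has codimension at least $g$ in $M^H$. Then
\[ \pi_q\HH_G(M)\cong\pi_{q+1}\Wh_G(M)^G\qquad\text{for }1\leq q\leq g-3. \]
\end{cor}

\begin{proof}
By \cite[Theorems 1.1 and 1.3]{GIMM2}, the right side is $\bigoplus_{(H)}\pi_{q+1}\Wh(M^H_{hWH})$, where $WH$ is the Weyl group. The left side is $\bigoplus_{(H)}\pi_{q+1}\Wh(B_H)$. By general position the map $B_H\to M^H_{hWH}$ is $(g-1)$-connected. For $k\geq2$, $A$-theory preserves $k$-connected maps \cite{Wa}, and hence so does $\Wh$.
\end{proof}

\section{The splitting theorem}\label{sec:split}

We finish by identifying the extension \eqref{hseq}, deducing the splitting away from $2$, and giving the two counterexamples.

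\subsection{The extension between orbit types}

Let $M$ be tame and let $F=M_{(H)}$ with $H$ maximal. The sphere bundle $S\nu$ is a bundle of closed $G$-manifolds over $B_H$, so it is tame. Bundle automorphisms act on it, which gives a homomorphism $A_\nu\to D_{S\nu}$. Using Corollary \ref{hexact}, we define the \emph{transfer} as the induced map of spectra with $C_2$-action
\[ t\colon\HH(B_H)\simeq\Theta(BA_\nu)\longrightarrow\HH_G(S\nu). \]

\begin{thm}\label{extension}
The connecting map of \eqref{hseq} is the composite
\[ \HH(B_H)\xrightarrow{\ t\ }\HH_G(S\nu)\xrightarrow{\ a\ }S^\sigma\wedge\HH_G(S\nu)\simeq\Sigma\HH_G(S\nu\times\R)\longrightarrow\Sigma\HH_G(M\setminus F), \]
where the last map is induced by $S\nu\times\R\cong\nu\setminus F\subset M\setminus F$.
\end{thm}

\begin{proof}
By naturality for the open inclusion $\nu\subset M$, we may assume $M=\nu$. In polar coordinates on $\nu\setminus F$, an element of $D^\nu_\nu(V)$ has the form $g\times\id$ near radius $0$, with $g\in D_{S\nu}(V)$. Doubling along radius $0$ turns it into an element of $C^c_{S\nu}(V)$. This gives a map of fiber sequences
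\[ \xymatrix@R=1.5em{
D_{\nu\setminus F}\ar[r]\ar[d]_{\cong}&D^\nu_\nu\ar[r]\ar[d]&A_\nu\ar[d]\\
D_{S\nu\times\R}\ar[r]&C^c_{S\nu}\ar[r]&D_{S\nu}.
} \]
Apply $\Sigma\Theta$. The right vertical map becomes $t$, and the connecting map of the lower row is $a$ by Proposition \ref{shift}(2).
\end{proof}

\subsection{Splitting away from $2$}

The generator of $C_2$ has degree $-1$ on $S^\sigma$, so the homotopy fixed points of the spectrum $S^\sigma\half$ vanish. Hence $a$ becomes equivariantly null when $2$ is inverted.

\begin{thm}\label{odd}
For tame $M$ there is an equivalence of spectra with $C_2$-action
\[ \HH^s_G(M)\half\simeq\prod_{(H)}\HH^s(B_H)\half. \]
If $M=N\times\R$ with $N$ tame, there is a map
\[ \Diff_G(M)\longrightarrow\tDiff_G(M)\times\prod_{(H)}\Omega^{\infty+1}\big(\HH^s(B_H)_{hC_2}\half\big) \]
that is an isomorphism on $\pi_j(-)\half$ for $1\leq j<\phi_G(M)$.
\end{thm}

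\begin{proof}
By Theorem \ref{extension}, the sequence \eqref{hseq} splits equivariantly after inverting $2$. The first statement follows by induction on orbit types and passage to connected covers.

For the second, the last fiber sequence of Proposition \ref{xexact} for $N$ maps to the rows of \eqref{ladder} with $P=N$. The connecting maps give a homotopy commutative square
\[ \xymatrix@R=1.5em{
\Omega\tDiff_G(N)\ar[r]\ar[d]&\tDiff_G(M)\ar[d]\\
\Omega Y_G(N)\ar[r]&Y_G(M).
} \]
The top map is an equivalence by Lemma \ref{blockconc}, and the bottom map is induced by $a$. So $\tDiff_G(M)\to Y_G(M)\half$ is nullhomotopic, and its homotopy fiber is $\tDiff_G(M)\times\Omega Y_G(M)\half$.

The group $\Diff_G(M)$ is the homotopy fiber of $\tDiff_G(M)\to X_G(M)$, so it maps to this product. Theorem \ref{ww} and the five lemma give the stated range.
\end{proof}

After inverting $2$, the homotopy groups of homotopy orbits are the coinvariants of the homotopy groups. So Theorem \ref{splitthm} follows from Theorem \ref{odd} and from Theorem \ref{ww}, applied to $M$ and to each $B_H$.

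\subsection{Failure of the splitting}

\begin{prop}\label{failtwo}
Let $G=O(c)$, $c\geq1$, act on $M=\R^n\times\R^c$ through the second factor, with $n\geq11$. Then
\[ \pi_2X_G(M)\cong\Z/2,\qquad\text{while}\qquad\bigoplus_{(H)}\pi_2X_1(B_H)\cong\Z/2\oplus\Z/2. \]
\end{prop}

\begin{proof}
We have $\phi(n)\geq2$. We use the calculations $\pi_2\Wh(*)=0$ and $\pi_3\Wh(*)\cong\Z/2$; see \cite{Ro}. The two orbit manifolds are $\R^n$ and $\R^{n+1}$. By Theorem \ref{ww}, each contributes $H_0(C_2;\Z/2)=\Z/2$ to the sum.

On the other hand, restriction to the fixed set of $O(c-1)$ is an isomorphism $D_{M\times S^\bullet}\cong D_{\R^n\times\R^-\times S^\bullet}$, with inverse given by rotation. So $X_G(M)\simeq BC(D^n)$ by Lemma \ref{blockconc}, and its second homotopy group is $\pi_3\Wh(*)$.
\end{proof}

For the failure in high degrees we use two nonequivariant results. The first is Morlet's theorem in its bounded form (see \cite{BL74} and \cite[\S1]{WW00}). For $n\geq6$ it identifies the derivative map
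\[ \delta\colon D_{\R^n}(V)\longrightarrow\Omega^n\GL(\R^n\oplus V),\qquad\delta(f)(m)=Df(m,0), \]
naturally in $V$, with the inclusion of the homotopy fiber of $\Omega^n\GL(\R^n\oplus V)\to\Omega^n\Top(\R^n\oplus V)$. The second is the theorem of Krannich and Kupers that $B\Top(n)\to B\Top$ is onto on rational homotopy groups for $n\geq6$ \cite[Corollary B]{KK}.

\begin{prop}\label{failhigh}
Let $W\neq0$ be a representation with $W^G=0$. Let $n\geq6$ and $d=n+\dim W$. For every $i>d/2$, the restriction map $X_G(\R^n\times W)\to X_1(\R^n)$ is not surjective on rational homotopy in degree $j=4i-1-n$.
\end{prop}

\begin{proof}
Let $E=\hofib(BD_{\R^n}(0)\to BD_{\R^n}(\infty))$. Both $\tDiff(\R^n)$ and $D_{\R^n}(\infty)$ have the homotopy groups of $\Omega^{n+1}(\Top/O)$, which are finite. So $\pi_jX_1(\R^n)\to\pi_jE$ is a rational isomorphism. Morlet's theorem gives an exact sequence
\[ \pi_jE\xrightarrow{\ \delta\ }\pi_{4i-1}(O/O(n))\longrightarrow\pi_{4i-1}(\Top/\Top(n)). \]
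Let $y\in\pi_{4i-1}(O/O(n))$ be the image of a generator of $\pi_{4i-1}O$. By \cite{KK}, the map $\Top\to\Top/\Top(n)$ is zero on rational homotopy groups. Hence rationally $y=\delta(x)$ for some class $x$ in $\pi_jX_1(\R^n)$. Since $2i>d$, the Pontryagin class $p_i$ vanishes on $BO(d)$, so $y$ remains rationally nonzero in $\pi_{4i-1}(O/O(d))$.

Now put $M=\R^n\times W$. At a fixed point, the derivative of an equivariant diffeomorphism preserves the decomposition $(\R^n\oplus V)\oplus W$, because $W^G=0$. So there is a commutative square of functors of $V$
\[ \xymatrix@R=1.5em{
D_M(V)\ar[r]\ar[d]&\Omega^d\GL(\R^d\oplus V)\ar[d]\\
\Omega^n\big(\GL(\R^n\oplus V)\times\GL(W)\big)\ar[r]&\Omega^n\GL(\R^d\oplus V).
} \]
The right vertical map is restriction along $S^n\subset S^d$. It is naturally nullhomotopic, since $n<d$.

In each corner take the homotopy fiber of the map from $V=0$ to $V=\R^\infty$. The constant factor $\GL(W)$ drops out. We find that the composite
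\[ \pi_jX_G(M)\longrightarrow\pi_jX_1(\R^n)\xrightarrow{\ \delta\ }\pi_{4i-1}(O/O(n))\longrightarrow\pi_{4i-1}(O/O(d)) \]
is zero. Therefore $x$ is not rationally in the image of $\pi_jX_G(M)$.
\end{proof}

\end{document}
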